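\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Packing dimension at every phase]{Exact concentration and packing dimension of supercritical almost Mathieu spectral measures at every frequency and every phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the packing dimension of every spectral measure of the supercritical almost Mathieu operator, for every irrational frequency and every phase. The formula involves the strengths of the frequency and phase resonances and also their relative position. As the phase varies, the minimum of the dimension is $(1-L/\beta)_+$ and the maximum is $(1-L/(2\beta))_+$. We also obtain the optimal bound on the upper multifractal dimensions of order greater than one. Both results follow from logarithmic asymptotics of the concentration function at all small scales, which we prove for even analytic potentials at supercritical energies of acceleration one.
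\end{abstract}
\maketitle

\section{Introduction}

When the Lyapunov exponent is positive, the spectral type of the quasiperiodic operator
\begin{equation}\label{qp}
(Hu)(x)=u(x+1)+u(x-1)+v(\theta+x\alpha)u(x)
\end{equation}
on $\ell^2(\Z)$ depends on the arithmetic of the irrational frequency $\alpha$ and of the phase $\theta$. Let $p_n/q_n$ be the convergents of $\alpha$, and put
\[
\beta_n=\frac{\ln q_{n+1}}{q_n},\qquad \beta=\limsup_{n\to\infty}\beta_n\in[0,\infty].
\]
Write $\|\cdot\|_{\R/\Z}$ for the distance to $\Z$. A phase is \emph{$\alpha$-Diophantine} if $\|2\theta+k\alpha\|_{\R/\Z}\ge c|k|^{-C}$ for some $c,C>0$ and all $k\neq0$. It is \emph{completely resonant} if $2\theta\in\alpha\Z+\Z$.

The supercritical almost Mathieu operator is \eqref{qp} with $v(\theta)=2\lambda\cos2\pi\theta$ and $\lambda>1$. Its Lyapunov exponent on the spectrum is $L=\ln\lambda$ \cite{bj}. Its spectrum changes from singular continuous to pure point at $L=\beta$ for $\alpha$-Diophantine phases \cite{ayz,jl18}, and at $L=2\beta$ for completely resonant ones (see \cite{liu} and the references there). The threshold for arbitrary $(\alpha,\theta)$ was found very recently by Jitomirskaya and Liu \cite{jl26} and by He, Wang and You \cite{hwy}.

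Much less is known about the size of the singular continuous measures. Their Hausdorff dimension is zero \cite{jlast}, so one turns to the packing dimension. Jitomirskaya and Zhang \cite{jz} proved a lower bound of the form $1-CL/\beta$. Jitomirskaya, Liu and Tcheremchantsev \cite{jlt} obtained the first upper bounds that vanish at the transition. For $\alpha$-Diophantine $\theta$, $0<L\le\beta$, and the spectral measure $\mu_\varphi$ of any vector $\varphi$, they showed that
\begin{equation}\label{old}
\dim_P^+(\mu_\varphi)\le 2\Big(1-\frac L\beta\Big),\qquad
D^+_{\mu_\varphi}(s)\le\frac{2\beta-2L}{2\beta-L}\quad (s\ge 3/2).
\end{equation}
The dimensions are defined in Section \ref{Sdim}. They suggested that the factor $2$ might not be sharp, and that such bounds should hold for other models with a sharp transition. Levi \cite{levi} proved the analogue of \eqref{old} for monotone potentials.

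Here we find the packing dimension exactly, with no arithmetic assumption. Let
\begin{equation}\label{zeta}
\zeta_n=\min_{|k|\le q_n/2}\|2\theta+k\alpha\|_{\R/\Z},
\end{equation}
and let $k_n$ be a minimizer. For $L>0$ set, with $\ln0=-\infty$,
\[
a_n=\min\Big\{\frac{-\ln\zeta_n}{q_n},\frac L2\Big\},\qquad
b_n=\min\Big\{\frac{-\ln\zeta_n}{q_n},\frac{L|k_n|}{q_n}\Big\}.
\]
Then $0\le b_n\le a_n\le L/2$. Define
\begin{equation}\label{d}
d(L,\alpha,\theta)=\limsup_{n\to\infty}\frac{(\beta_n+a_n-L)_+}{\beta_n+a_n-b_n}.
\end{equation}

\begin{theorem}\label{T1}
For the almost Mathieu operator with any $\lambda>1$, any irrational $\alpha$ and any $\theta$, and for any nonzero $\varphi\in\ell^2(\Z)$,
\[
\dim_P^-(\mu_\varphi)=\dim_P^+(\mu_\varphi)=d(\ln\lambda,\alpha,\theta).
\]
\end{theorem}

\begin{cor}\label{C}
Let $d=d(L,\alpha,\theta)$, and interpret $L/0=\infty$, $L/\infty=0$.
\begin{enumerate}
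\item For every phase, $\big(1-\frac L\beta\big)_+\le d\le\big(1-\frac L{2\beta}\big)_+$.
\item For $\alpha$-Diophantine phases, $d=\big(1-\frac L\beta\big)_+$.
\item For completely resonant phases, $d=\big(1-\frac{2L}{2\beta+L}\big)_+$.
\item For a dense $G_\delta$ set of phases, $d=\big(1-\frac L{2\beta}\big)_+$.
\end{enumerate}
\end{cor}

The same number is the optimal bound on the multifractal dimensions.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, $D^+_{\mu_\varphi}(s)\le d(\ln\lambda,\alpha,\theta)$ for all $s>1$. For $\varphi$ in a dense $G_\delta$ subset of $\ell^2(\Z)$, equality holds for all $s>1$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item For the phases treated in \cite{jlt}, the right factor in the first bound of \eqref{old} is $1$. For general phases that bound is false: if $\beta\le L<2\beta$, the dimension is still positive in cases (3) and (4).
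\item Generic phases have no eigenvalues \cite{js}. For them the dimension reaches zero at $L=2\beta$, inside the singular continuous regime.
\item We do not treat $\lambda=1$, and we do not compute $D^+_{\mu_\varphi}(s)$ for a prescribed vector such as $\delta_0$.
\end{itemize}
\end{remark}

These results follow from a description of the concentration function at all small scales, which holds for a larger class of potentials. Let $L(E,\sigma)$ be the Lyapunov exponent with the phase shifted by $i\sigma$, and let $L(E)=L(E,0)$. Denote by $\mathcal E_1$ the set of $E$ such that, for some $\sigma_0>0$,
\begin{equation}\label{acc}
L(E)>0,\qquad L(E,\sigma)=L(E)+2\pi|\sigma|\quad\text{for }|\sigma|\le\sigma_0.
\end{equation}
These are the supercritical energies of acceleration one \cite{avila}, that is, the supercritical type I energies \cite{gj}. For the almost Mathieu operator with $\lambda>1$, the whole spectrum lies in $\mathcal E_1$ \cite[Appendix A]{avila}. Put
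\begin{gather*}
N_n=e^{(\beta_n+a_n-L)q_n},\qquad \Gamma_n=e^{(L-b_n)q_n},\\
\Phi_L(T)=\max_{n\ge1}\,\min\{(T-\ln\Gamma_n)_+,\ (\ln N_n)_+\}.
\end{gather*}
Only indices with $q_n\le 2T/L$ give a nonzero term.

\begin{theorem}\label{T3}
Let $v$ be real analytic, $1$-periodic and even. Let $\alpha$ be irrational, $\theta\in\R$ and $0\ne\varphi\in\ell^2(\Z)$. Then for $\mu_\varphi$-almost every $E\in\mathcal E_1$,
\begin{equation}\label{asymp}
-\ln\mu_\varphi\big([E-e^{-T},E+e^{-T}]\big)=\Phi_{L(E)}(T)+o(T),\qquad T\to\infty.
\end{equation}
In particular, the upper local dimension of $\mu_\varphi$ at such $E$ is $d(L(E),\alpha,\theta)$.
\end{theorem}

In the absolutely continuous regime, asymptotics of the concentration function were obtained by Li, You and Zhou \cite{lyz}.

Informally, \eqref{asymp} says that at the $n$th scale the mass near $E$ splits into $N_n$ comparable pieces, spread evenly over a band of width $1/\Gamma_n$. The proof follows this picture. Section \ref{Sgen} turns bounds on transfer matrices into bounds on concentration, without Borel transforms. Section \ref{Sone} shows that the growth over one approximate period is $\Gamma_n$; the main step is a parity argument for the lower bound. Section \ref{Sfar} shows that much larger growth occurs after about $N_n$ periods. Section \ref{Sall} shows that, before that, all solutions keep their size from one period to the next.

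\section{Preliminaries}

\subsection{Fractal dimensions of measures}\label{Sdim}
Let $I(E,\eps)=[E-\eps,E+\eps]$. For a finite nonzero Borel measure $\nu$ of compact support and $s>1$, define
\begin{align*}
\gamma^+_\nu(E)&=\limsup_{\eps\to0}\frac{\ln\nu(I(E,\eps))}{\ln\eps},\\
D_\nu^+(s)&=\limsup_{\eps\to0}\frac{\ln\sum_j\nu([j\eps,(j+1)\eps))^s}{(s-1)\ln\eps}.
\end{align*}
The packing dimensions $\dim_P^+(\nu)$ and $\dim_P^-(\nu)$ are the $\nu$-essential supremum and infimum of the upper local dimension $\gamma_\nu^+$ \cite{gsb}. By \cite[Proposition 4.1]{bgt},
\begin{equation}\label{BGT}
D_\nu^+(s)\le\dim_P^-(\nu),\qquad s>1.
\end{equation}

\subsection{Solutions and generalized eigenfunctions}
Let $H$ be a discrete Schr\"odinger operator with potential $V$, and fix $E$. A \emph{solution} is a formal solution of $H\psi=E\psi$. The \emph{kernel} $K(x,\cdot)$ is the solution with $K(x,x)=0$ and $K(x,x+1)=1$. It is antisymmetric, and for $x<y$ it is the determinant of $E-H$ restricted to the sites strictly between $x$ and $y$. The transfer matrix over the sites $1,\dots,m$ is
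\begin{equation}\label{Am}
A_m=\begin{pmatrix}K(0,m+1)&-K(1,m+1)\\K(0,m)&-K(1,m)\end{pmatrix}.
\end{equation}
We use three standard identities. Every solution satisfies, for all $x,y,z$,
\begin{equation}\label{three}
K(x,y)\psi(z)=K(z,y)\psi(x)+K(x,z)\psi(y).
\end{equation}
For an arbitrary sequence $\psi$, with $f=(H-E)\psi$, and for $x\le z\le y$,
\begin{equation}\label{green}
\begin{split}
K(x,y)\psi(z)={}&K(z,y)\psi(x)+K(x,z)\psi(y)\\
&-\sum_{x<s<y}K(x,s\wedge z)K(s\vee z,y)f(s).
\end{split}
\end{equation}
If $\tilde K$ is the kernel of another potential $\tilde V$, then for $x<y$,
\begin{equation}\label{tele}
\tilde K(x,y)-K(x,y)=-\sum_{x<s<y}\tilde K(x,s)\big(\tilde V(s)-V(s)\big)K(s,y).
\end{equation}

Let $V$ be real and bounded. From now on $\mu=\mu_{\delta_0}$. Define the real functions $E\mapsto u_E(x)$ as the densities given by
\begin{equation}\label{dens}
(\chi_B(H)\delta_0)(x)=\int_Bu_E(x)\,d\mu(E)
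\end{equation}
for Borel sets $B$. The function $E\mapsto u_E(x)$ represents the projection of $\delta_x$ on the cyclic subspace of $\delta_0$, so $\int u_E(x)^2d\mu\le1$. Summing with weights $(1+|x|)^{-2}$, we see that for $\mu$-a.e.\ $E$ the sequence $u=u_E$ is a solution with
\begin{equation}\label{schnol}
u(0)=1,\qquad |u(x)|\le C_E(1+|x|).
\end{equation}
Taking $z=0$ in \eqref{three} gives
\begin{equation}\label{Ku}
K(x,y)=K(0,y)u(x)-K(0,x)u(y).
\end{equation}

\subsection{Lyapunov exponent}
For the operator \eqref{qp}, write $A_m(\theta)$ for \eqref{Am}. Then
\[
L(E,\sigma)=\inf_m\frac1m\int_0^1\ln\|A_m(\theta+i\sigma)\|\,d\theta.
\]
We need two facts.

(L1) Fix $\sigma$ and $\varepsilon>0$. Then $\sup_{\theta\in\R}\|A_m(\theta+i\sigma)\|<e^{(L(E,\sigma)+\varepsilon)m}$ for large $m$ \cite{furman}. Splitting into blocks of one such length gives the bound $C_\varepsilon e^{(L(E,\sigma)+\varepsilon)m}$ for all $m$. This bound persists under complex perturbations of the potential that are sufficiently small in the supremum norm.

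(L2) The Lyapunov exponent of an analytic $SL(2,\mathbb C)$ cocycle is continuous in the frequency at every irrational $\alpha$, also along rational approximants \cite{bj,ajs}.

\section{General bounds on concentration}\label{Sgen}

In this section $V$ is any bounded real potential.

\begin{lemma}\label{Llow}
For $\mu$-a.e.\ $E$, every $\eta>0$ and all $\eps<\eps_0(E,\eta)$, we have $\mu(I(E,\eps))\ge\eps^{1+\eta}$ and the following statement. If $X\ge1$, $G>0$, and each of $[-X,0]$ and $[0,X]$ contains sites $x,y$ with $|K(x,y)|\ge G$, then
\[
\mu(I(E,\eps))\ge\eps^\eta X^{-1}\min\{1,\eps GX^{-2}\}.
\]
\end{lemma}

\begin{proof}
Let $i\ge1$ and $0\le j,l\le i$ be integers, and let $H_j$ be the restriction of $H$ to $[-2^j,2^j]$. The closed $2^{-l}$-neighborhood of the spectrum of $H_j$ is covered by $6\cdot2^{i+j-l}$ intervals of length $2^{-i}$. So its points with $\mu(I(E,2^{-i}))\le i^{-4}2^{l-i-j}$ form a set of measure at most $6i^{-4}$. Likewise, the set of all $E$ with $\mu(I(E,2^{-i}))\le i^{-4}2^{-i}$ has measure $O(i^{-4})$. These bounds are summable over $i,j,l$.

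The Borel--Cantelli lemma now gives the first claim. It also shows, for a.e.\ $E$ and small $\eps$, that
\begin{equation}\label{count}
\dist(E,\operatorname{spec}H_j)\le r\ \Longrightarrow\ \mu(I(E,\eps))\ge\eps^{\eta/2}2^{-j}\min\{1,\eps/r\}.
\end{equation}
(If $2^j>1/\eps$ or $r>1$, this follows from the first claim.)

By \eqref{schnol} and \eqref{Ku}, there are $x_-<0<x_+$ in $[-X,X]$ with $|K(0,x_\pm)|\ge G/(4C_EX)$. For $x$ between $0$ and $x_\pm$, put
\[
\psi(x)=u(x)-u(x_\pm)\frac{K(0,x)}{K(0,x_\pm)}=\frac{K(x,x_\pm)}{K(0,x_\pm)},
\]
and let $\psi=0$ elsewhere. Then $\psi(0)=1$, and $(H-E)\psi$ is supported on $\{x_-,0,x_+\}$. Its modulus is $1/|K(0,x_\pm)|$ at $x_\pm$, and at most $\sum_\pm|u(x_\pm)/K(0,x_\pm)|$ at $0$. Hence \eqref{count} applies with $X\le2^j<2X$ and $r=C_E'X^2/G$.
\end{proof}

The next lemma is an elementary version of the power-law subordinacy bounds of \cite{jlast,kkl}.

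\begin{lemma}\label{Lup}
Let $X\ge2$ be an integer. Suppose that $|K(x,y)|\le1/(\eps X)$ for $x,y\in[0,X]$, and that every real solution satisfies $\sum_{x=0}^X\psi(x)^2\ge\Theta\psi(0)^2$. Then $\mu(I(E,\eps))\le4/\Theta$.
\end{lemma}

\begin{proof}
Let $I=I(E,\eps)$, $g=\chi_I(H)\delta_0$ and $f=(H-E)g$. Then $g(0)=\|g\|^2=\mu(I)$ and $\|f\|\le\eps\|g\|$. Let $\psi$ be the solution that agrees with $g$ at $0$ and $1$. For $y\ge0$,
\[
g(y)-\psi(y)=\sum_{0<s<y}K(s,y)f(s).
\]
Thus $\|\psi\|_{\ell^2[0,X]}\le2\|g\|$, which gives $\Theta\mu(I)^2\le4\mu(I)$.
\end{proof}

The last lemma will be used to discard band edges.

\begin{lemma}\label{Ledge}
Let $q,J\ge1$ be integers. Each of the two sets
\[
B^\pm(q,J)=\{E:(\pm1)^\ell\big(u_E(\ell q)+u_E(-\ell q)\big)\ge1\text{ for }1\le\ell\le J\}
\]
has $\mu$-measure at most $2/J$.
\end{lemma}

\begin{proof}
Let $B$ be either set and $g=\chi_B(H)\delta_0$. By \eqref{dens}, $|g(\ell q)+g(-\ell q)|\ge\mu(B)$ for $1\le\ell\le J$. Hence $\mu(B)=\|g\|^2\ge J\mu(B)^2/2$.
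\end{proof}

\section{Basics at a single scale}\label{Sbasic}

The following conventions are in force in Sections \ref{Sbasic}--\ref{Sall}.
\begin{itemize}
\item $v,\alpha,\theta$ are as in Theorem \ref{T3}. The energy $E\in\mathcal E_1$ is fixed, $L=L(E)$, and $u=u_E$ satisfies \eqref{schnol}. The number $\sigma_0$ in \eqref{acc} is smaller than the width of analyticity of $v$.
\item We drop the index $n$ and write $Q=q_{n+1}$ and $h=q\alpha-p$. Thus $1/(2Q)<|h|<1/Q$.
\item $A\lesssim B$ means $A\le e^{o(q)}B$ as $n\to\infty$, uniformly in the sites and other variables in the stated ranges. We write $A\approx B$ if $A\lesssim B\lesssim A$. For example, $|u(x)|\lesssim1$ for $|x|\le Cq$.
\item A quantity is \emph{negligible} if its modulus is at most $e^{-cq}$ for some fixed $c>0$ and all large $n$ under consideration. We only consider sequences of $n$ along which $h$ is negligible.
\end{itemize}
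Put $\Lambda=Q/N$. Then
\begin{equation}\label{LG}
\Lambda=e^{Lq}\max\{\zeta,e^{-Lq/2}\},\qquad\Gamma=e^{Lq}\max\{\zeta,e^{-L|k|}\},
\end{equation}
so $e^{Lq/2}\le\Lambda\le\Gamma\le e^{Lq}$. Since $v$ is even, the \emph{reflection} $x\mapsto-x$, $\theta\mapsto-\theta$ preserves $\mu$ and all these numbers.

Let $\omega\equiv2\theta+k\alpha \pmod 1$ with $|\omega|=\zeta$. Comparing $\alpha$ with $p/q$ gives $\zeta\le\frac1{2q}+\frac{|h|}2$. Also $\|r\alpha\|_{\R/\Z}\ge\frac1{2q}$ for $0<|r|<q$. By the minimality of $\zeta$, it follows that
\begin{equation}\label{sep}
\|2\theta+k'\alpha\|_{\R/\Z}\ge\frac1{4q}\qquad\text{if }|k'|\le q/2,\ k'\not\equiv k\pmod q.
\end{equation}

Set $t_0=(\omega-kh/q)/2$ and
\[
V_t(x)=v(\theta+t+x\alpha),\qquad W_t(x)=v(\theta-t_0+t+xp/q).
\]
Denote their kernels by $K_t$ and $\K_t$. Thus $K_0=K$ and $K_t(x+q,y+q)=K_{t+h}(x,y)$. The potential $W_t$ is $q$-periodic, and $V_t-W_{t+t_0}=O(h)$ on $[-Cq,Cq]$. Since $2(\theta-t_0)+kp/q\in\Z$,
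\begin{equation}\label{sym}
W_t(k-x)=W_{-t}(x).
\end{equation}
By (L1), for $|x-y|\le Cq$ and $|\Im t|\le1/q$,
\begin{equation}\label{apriori}
|K_t(x,y)|,\ |\K_t(x,y)|\lesssim e^{L|x-y|}.
\end{equation}
By Cauchy's estimate, the $t$-derivatives obey the same bound for real $t$. By \eqref{tele}, if two of these potentials differ by at most $\varepsilon$ between $x$ and $y$, their kernels differ by $\lesssim\varepsilon e^{L|x-y|}$. We call this last estimate \emph{telescoping}.

Let $\Delta(t)$ and $\Delta_W(t)$ be the traces of the transfer matrices of $V_t$ and $W_t$ over the sites $1,\dots,q$. The next lemma replaces Chambers' formula for the cosine. Its proof is the Fourier argument used in \cite{avila} to quantize the acceleration.

\begin{lemma}\label{Lch}
We have $|\Delta_W''(0)|\approx e^{Lq}$ and, for real $t$,
\[
|\Delta_W'(t)|\approx e^{Lq}|\sin2\pi qt|,\qquad|\Delta'(t)|\lesssim e^{Lq}(|t|+\zeta+|h|).
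\]
\end{lemma}

\begin{proof}
The function $\Delta_W$ has period $1/q$, and it is even by \eqref{sym}. So $\Delta_W(t)=\sum_{j\ge0}c_j\cos2\pi jqt$. By (L1) and \eqref{acc},
\[
|c_0|\lesssim e^{Lq},\qquad|c_j|\lesssim e^{Lq-2\pi\sigma_0(j-1)q}\quad(j\ge1).
\]
On the line $\Im t=\sigma_0/2$, the terms with $j\ne1$ therefore sum to $\lesssim e^{Lq}$. The Lyapunov exponent of the periodic cocycle on this line is at most $q^{-1}\sup\ln(1+|\Delta_W|)$. By (L2) it tends to $L+\pi\sigma_0$. Hence $|c_1|\approx e^{Lq}$, and $\sum_{j\ge2}j^2|c_j|/|c_1|$ is negligible. Since $|\sin jw|\le j|\sin w|$, both claims about $\Delta_W$ follow.

By telescoping, $|\Delta(t)-\Delta_W(t+t_0)|\lesssim e^{Lq}|h|$ for $|\Im t|\le1/q$. Cauchy's estimate and $|t_0|\le\zeta+|h|$ give the last claim.
\end{proof}

\section{Growth over one period}\label{Sone}

\begin{theorem}\label{Tone}
Fix $\delta>0$, and consider those $n$ with $N\ge e^{\delta q}$.
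\begin{enumerate}
\item[(a)] $|K(x,y)|\lesssim\Gamma$ for all $x,y\in[-q,q]$.
\item[(b)] Each of $[-2q,0]$, $[-q,q]$, $[0,2q]$ contains sites $x,y$ with $|K(x,y)|\gtrsim\Gamma$.
\end{enumerate}
\end{theorem}

For the cosine, (a) and its proof are essentially \cite[Lemma 5.3]{jl26}; see also \cite{hwy}. A lower bound $e^{Lq}\zeta$, under further conditions, is \cite[Lemma 5.4]{jl26}. The main point here is the lower bound $e^{L(q-|k|)}$.

\begin{proof}
Since $|h|<1/(N\Lambda)$, we have
\begin{equation}\label{hsmall}
e^{Lq}|h|\le e^{-\delta q}e^{Lq/2}\le e^{-\delta q}\Gamma.
\end{equation}

(a) Choose $k'\in\{k,k+q\}\cap[0,q]$. Then $\max\{k',q-k'\}=q-|k|$. The sequence $u(k'-\cdot)$ is a solution for the potential $V_0(k'-\cdot)$, which equals $V_t$ for some $|t|\le\zeta+|h|$. By \eqref{three}, for $0\le y\le q$,
\[
|K_t(0,y)|=|K_t(k',y)u(k')+K_t(0,k')u(k'-y)|\lesssim e^{L(q-|k|)}.
\]
Telescoping and \eqref{hsmall} give $|K(0,y)|\lesssim\Gamma$. By reflection the same holds for $-q\le y\le0$. Now use \eqref{Ku}.

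(b) Let $G$ be the maximum of $|K(x,y)|$ over $0\le x<q$ and $x\le y\le x+q$. By telescoping and \eqref{hsmall}, it suffices to prove $G\gtrsim\Gamma$. Suppose instead that $G/\Gamma$ is negligible along a subsequence.

\emph{Step 1: reduction to a symmetric periodic potential.} With a dot denoting the $t$-derivative, cyclicity of the trace gives
\begin{equation}\label{D1}
\Delta_W'(t)=-\sum_{x=0}^{q-1}\dot W_t(x)\K_t(x,x+q).
\end{equation}
We have $q(\zeta-|h|)\le|2qt_0|\le3/4$. So Lemma \ref{Lch}, \eqref{D1} at $t=t_0$, and telescoping yield $e^{Lq}\zeta\lesssim G+e^{Lq}|h|$. Hence $e^{Lq}\zeta/\Gamma$ is negligible. In particular $\zeta$ is negligible and $\Gamma=e^{L(q-|k|)}$.

Write $W=W_0$ and $\K=\K_0$, and let $H_W$ be the operator with potential $W$. Telescoping and periodicity give, for some $c>0$,
\begin{equation}\label{small}
|\K(x,y)|\le e^{L(q-|k|)-cq}\qquad\text{whenever }|x-y|\le q.
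\end{equation}

\emph{Step 2: approximate solutions are concentrated near two sites per period.} Differentiating \eqref{D1} and using \eqref{tele}, we get
\begin{gather*}
\Delta_W''(0)=\sum_{x=0}^{q-1}\big(\dot W(x)\Sigma_x-\ddot W(x)\K(x,x+q)\big),\\
\Sigma_x=\sum_{x<s<x+q}\dot W(s)\K(x,s)\K(s,x+q).
\end{gather*}
By Lemma \ref{Lch} and \eqref{small}, we can fix $x$ with
\begin{equation}\label{Sig}
|\Sigma_x|\gtrsim e^{Lq}.
\end{equation}
Some $y\in(x,x+q)$ then has $|\K(x,y)\K(y,x+q)|\gtrsim e^{Lq}$. By \eqref{apriori}, both factors have maximal size:
\begin{equation}\label{max}
|\K(x,y)|\approx e^{L(y-x)},\qquad|\K(y,x+q)|\approx e^{L(x+q-y)}.
\end{equation}
Comparing with \eqref{small}, we find $c'>0$ such that
\begin{equation}\label{apart}
\dist(y-x,q\Z)\ge|k|+c'q.
\end{equation}
Let $Z=\{x,y\}+q\Z$. For consecutive points $z_1<z_2$ of $Z$, any sequence $\psi$ and any $s\in[z_1,z_2]$, formulas \eqref{green}, \eqref{apriori} and \eqref{max} give
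\begin{equation}\label{well}
|\psi(s)|\lesssim\sum_{i=1,2}e^{-L|s-z_i|}|\psi(z_i)|+\max_{[z_1,z_2]}|(H_W-E)\psi|.
\end{equation}
Since $u(0)=1$ and $(H_W-E)u$ is negligible on $[-q,q]$, it follows that
\begin{equation}\label{zero}
\dist(0,Z)=o(q).
\end{equation}

Define $\phi(s)=\K(x,s)/\K(x,y)$ on $[x,y]$, $\phi(s)=\K(s,x+q)/\K(y,x+q)$ on $[y,x+q]$, and $\phi=0$ elsewhere. Then $\phi(y)=1$ and $|\phi(s)|\lesssim e^{-L|s-y|}$. The sequence $(H_W-E)\phi$ is supported at $x$, $y$ and $x+q$, where its values are
\[
\frac1{\K(x,y)},\qquad-\frac{\K(x,x+q)}{\K(x,y)\K(y,x+q)},\qquad\frac1{\K(y,x+q)}.
\]
These are negligible by \eqref{small}, \eqref{max} and \eqref{apart}. By \eqref{sym}, $H_W-E$ applied to $\phi(k-\cdot)$ is negligible too. So \eqref{well} gives $\dist(k-y,Z)=o(q)$.

Suppose that $k-y\equiv x+o(q)$ modulo $q$ along a subsequence. By \eqref{zero}, one of $x,y$ is $o(q)$ modulo $q$. Hence $\dist(y-x,q\Z)=|k|+o(q)$, contradicting \eqref{apart}. Therefore there is $k'\equiv k\pmod q$ with $k'-y=y+o(q)$.

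\emph{Step 3: parity.} Let $\tilde\phi=\phi(k'-\cdot)$ and $\gamma=\tilde\phi(y)\in\R$. Then $|\tilde\phi(s)|\lesssim e^{-L|s-y|}$. The sequence $\psi=\tilde\phi-\gamma\phi$ vanishes at $y$ and is negligible outside $(x,x+q)$. Moreover $(H_W-E)\psi$ is negligible. By \eqref{well}, $\psi$ is negligible everywhere.

By \eqref{sym}, $\dot W(k'-s)=-\dot W(s)$. Thus
\[
(1+\gamma^2)\sum_s\dot W(s)\phi(s)^2=\sum_s\dot W(s)\big(\gamma^2\phi(s)^2-\tilde\phi(s)^2\big),
\]
so $\sum\dot W\phi^2$ is negligible. On the other hand, for $x<s<x+q$, \eqref{three} gives
\begin{align*}
\K(x,s)\K(s,x+q)={}&\K(x,y)\K(y,x+q)\phi(s)^2\\
&+\K(x,x+q)\K(s\wedge y,s\vee y)\phi(s).
\end{align*}
Since $|\K(s\wedge y,s\vee y)\phi(s)|\lesssim1$, we obtain
\[
|\Sigma_x|\lesssim e^{Lq}\Big|\sum\dot W\phi^2\Big|+|\K(x,x+q)|.
\]
By \eqref{small}, $e^{-Lq}\Sigma_x$ is negligible. This contradicts \eqref{Sig}.
\end{proof}

\section{Growth after $N$ periods}\label{Sfar}

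We adapt the interpolation method of \cite{j99,aj,jl18}. As in \cite{han}, acceleration one replaces the polynomial structure of the cosine. Here it enters through Hermite's formula.

\begin{theorem}\label{Tfar}
Fix $0<\delta<L/4$ and $A>0$. Let $n$ be large with $Q\ge e^{2\delta q}$, and let $X=e^{2\delta q}\max\{N,1\}$. Then each of $[-X,0]$ and $[0,X]$ contains sites $x,y$ with $|K(x,y)|\ge e^{Aq}$.
\end{theorem}

\begin{proof}
By reflection it suffices to treat $[0,X]$. Fix an integer $M$ with $M\delta>A+L$. Since $\sup\|A_{Mq}\|\ge e^{LMq}$, there is $m\in\{Mq-1,Mq,Mq+1\}$ with $\sup_{t\in\R}|K_t(0,m)|\ge\frac12e^{LMq}$. As $v$ is even, $K_t(0,m)$ is an even function of $\vartheta=\theta+t+m\alpha/2$. So it equals $f(2\cos2\pi\vartheta)$, where $f$ is analytic on and inside the ellipse $\mathcal C=\{2\cos2\pi\vartheta:\Im\vartheta=\sigma_0\}$. By (L1),
\begin{equation}\label{f}
\max_{[-2,2]}|f|\gtrsim e^{LMq},\qquad\max_{\mathcal C}|f|\lesssim e^{(L+2\pi\sigma_0)Mq}.
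\end{equation}

Let $S=\lceil e^{\delta q}\max\{N,1\}\rceil$ and $\rho=S|h|$. Then $e^{\delta q}/(2\Lambda)\le\rho\le2e^{-\delta q}$. Considering the two cases in the formula \eqref{LG} for $\Lambda$, we get
\begin{equation}\label{rho}
\rho\max\{\rho,\zeta\}\ge\tfrac14e^{(\delta-L)q}.
\end{equation}
For $b=M$ and $b=5M$, consider the intervals $[(2b-1)S,(2b+2M+1)S]$. They are at least $4S$ apart. Choose $b$ so that $-\omega/h$ is at distance at least $S$ from the corresponding interval. For $\ell$ in that interval, $|\omega+\ell h|\ge\rho$ and $\zeta\le|\omega+\ell h|+13M\rho$. Also $|\omega+\ell h|<1/2$. Hence
\begin{equation}\label{sum}
\|\omega+\ell h\|_{\R/\Z}\gtrsim\max\{\rho,\zeta\}.
\end{equation}

Let $\mathcal X$ be the union of the $M+1$ blocks $(b+i)Sq+\{0,\dots,q-1\}$, $0\le i\le M$. For $x\in\mathcal X$ put $\vartheta_x=\theta+(x+m/2)\alpha$ and $\xi_x=2\cos2\pi\vartheta_x$. Then $f(\xi_x)=K(x,x+m)$, and $[x,x+m]\subset[0,X]$ for large $n$. Set $\Pi(\xi)=\prod_{x\in\mathcal X}(\xi-\xi_x)$. Its factors satisfy
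\[
|2\cos2\pi\vartheta-\xi_x|=|2\sin\pi(\vartheta-\vartheta_x)|\,|2\sin\pi(\vartheta+\vartheta_x)|.
\]
By unique ergodicity, $|\Pi|\approx e^{2\pi\sigma_0(M+1)q}$ on $\mathcal C$.

For real $w$, the product $\prod_{r=0}^{q-1}|2\sin\pi(w+r\alpha)|$ with its smallest factor removed lies between $q^{-C}$ and $q^C$ \cite[Lemma 9.7]{aj}. So $|\Pi(\xi)|$ and $|\Pi(\xi)/(\xi-\xi_x)|$ are $\lesssim1$ on $[-2,2]$. To bound $|\Pi'(\xi_x)|$ from below, it suffices for the same reason to bound the smallest factors in each block.
\begin{itemize}
\item For differences $\vartheta_x-\vartheta_{x'}$ with $x'$ in the block of $x$, the smallest factor is the omitted one.
\item For $x'$ in another block, $x-x'=r+\ell q$ with $|r|<q$ and $S\le|\ell|\le MS$. Thus $\|\vartheta_x-\vartheta_{x'}\|_{\R/\Z}\ge\rho$.
\item For sums, write $x+x'+m=k'+\ell q$ with $|k'|\le q/2$, where either $k'=k$ or $k'\not\equiv k$. Then $\ell$ lies in the chosen interval. By \eqref{sep} and \eqref{sum}, $\|\vartheta_x+\vartheta_{x'}\|_{\R/\Z}\gtrsim\max\{\rho,\zeta\}$.
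\end{itemize}
With \eqref{rho}, this gives $|\Pi'(\xi_x)|\gtrsim e^{(M+1)(\delta-L)q}$. In particular the nodes are distinct. Hermite's formula reads
\[
f(\xi)=\sum_{x\in\mathcal X}\frac{f(\xi_x)\Pi(\xi)}{(\xi-\xi_x)\Pi'(\xi_x)}+\frac{\Pi(\xi)}{2\pi i}\oint_{\mathcal C}\frac{f(w)\,dw}{\Pi(w)(w-\xi)}.
\]
Together with \eqref{f}, it yields
\[
e^{LMq}\lesssim e^{(M+1)(L-\delta)q}\max_{x\in\mathcal X}|f(\xi_x)|+e^{LMq-2\pi\sigma_0q}.
\]
Hence $\max_{\mathcal X}|K(x,x+m)|\gtrsim e^{(M\delta-L)q}$, which proves the claim.
\end{proof}

\section{Estimates on all solutions within $N$ periods}\label{Sall}

Fix $\delta>0$, assume $N\ge e^{\delta q}$, and let $R=\lfloor e^{-\delta q/2}N\rfloor$. By Theorem \ref{Tone} and \eqref{Ku}, some $z\in[-q,q]$ has $|K(0,z)|\approx\Gamma$. After a reflection if necessary, $2\le z\le q$. We use the values at $\ell q$ and $\ell q+z$ as coordinates on the space of solutions. In these coordinates the monodromy has subexponential size and varies slowly.

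\begin{lemma}\label{Lslow}
For $|\ell|\le R$ there are $\kappa_\ell>0$ and $B_\ell\in SL(2,\R)$ with
\[
|\kappa_\ell-1|\lesssim|\ell|/N,\qquad\|B_\ell\|\lesssim1,\qquad\|B_{\ell}-B_{\ell'}\|\lesssim|\ell-\ell'|/N,
\]
and with the following property. For every solution $\psi$, the vectors $Y_\ell=\kappa_\ell(\psi(\ell q),\psi(\ell q+z))^{\mathsf T}$ satisfy
\[
Y_{\ell+1}=B_\ell Y_\ell,\qquad\max_{0\le x\le q}|\psi(\ell q+x)|\lesssim\|Y_\ell\|\qquad(-R\le\ell<R).
\]
\end{lemma}

\begin{proof}
Let $\rho=(R+2)|h|$ and $U=e^{Lq}/\Gamma$. Then
\begin{equation}\label{scales}
1\le U\le e^{Lq/2}\le\Lambda,\qquad\Lambda|h|\le1/N,\qquad\Lambda\rho\le3e^{-\delta q/2}.
\end{equation}
In particular $e^{Lq}\rho/\Gamma$ is negligible. Let $t$ be real with $|t|\le\rho$, and put $P(t)=K_t(0,z)$. By telescoping, $|P(t)/P(0)-1|\lesssim U|t|$, so $|P(t)|\approx\Gamma$. Theorem \ref{Tone}(a), telescoping and \eqref{apriori} give, for $x,y\in[0,2q]$ with $|x-y|\le q$,
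\begin{equation}\label{short}
\Big|\frac{K_t(x,y)}{P(t)}\Big|\lesssim1,\qquad\Big|\frac d{dt}\frac{K_t(x,y)}{P(t)}\Big|\lesssim U.
\end{equation}

By \eqref{three}, a solution for $V_t$ satisfies
\begin{equation}\label{coord}
\psi(x)=\frac{K_t(x,z)\psi(0)+K_t(0,x)\psi(z)}{P(t)}.
\end{equation}
So the map $(\psi(0),\psi(z))\mapsto(\psi(q),\psi(q+z))$ has the matrix
\[
\mathcal M(t)=\frac1{P(t)}\begin{pmatrix}K_t(q,z)&K_t(0,q)\\K_t(q+z,z)&K_t(0,q+z)\end{pmatrix},\qquad\det\mathcal M(t)=\frac{P(t+h)}{P(t)}.
\]
We claim that
\begin{equation}\label{M}
\|\mathcal M(t)\|\lesssim1,\qquad\|\mathcal M'(t)\|\lesssim\Lambda\qquad\text{for }|t|\le\rho-|h|.
\end{equation}
The determinant and all entries except $\mathcal M_{22}$ are covered by \eqref{short}. We express $\mathcal M_{22}$ through the trace $\Delta(t)=K_t(0,q+1)-K_t(1,q)$. Let $g(t)=K_t(1,z)/P(t)$. Two applications of \eqref{three} give
\begin{align*}
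K_t(0,q+z)&=P(t+h)\big(K_t(0,q+1)-g(t+h)K_t(0,q)\big),\\
K_t(1,q)&=g(t)K_t(0,q)-\mathcal M_{11}(t).
\end{align*}
Therefore $\mathcal M_{22}=F\det\mathcal M$, where
\[
F(t)=\Delta(t)-\mathcal M_{11}(t)-K_t(0,q)\big(g(t+h)-g(t)\big).
\]
The function $g$ is the $(1,1)$ entry of the inverse of $E-H$ restricted to $[1,z-1]$, with potential $V_t$. Thus
\[
g'(t)=\sum_{0<s<z}\dot V_t(s)\Big(\frac{K_t(s,z)}{P(t)}\Big)^2.
\]
By \eqref{short}, $|g'|\lesssim1$ and $|g''|\lesssim U$. So the last term of $F$ has derivative $\lesssim(e^{Lq}+\Gamma U)|h|=2e^{Lq}|h|$. By Lemma \ref{Lch}, \eqref{LG} and \eqref{scales},
\[
|F'(t)|\lesssim e^{Lq}(\rho+\zeta+|h|)+U\lesssim\Lambda.
\]
Moreover $|\mathcal M_{22}(-h)|=|K(-q,z)/P(-h)|\lesssim1$ by Theorem \ref{Tone}(a). Since $\Lambda\rho$ is negligible, $|F|\lesssim1$ throughout the range. This proves \eqref{M}.

Now take $\kappa_\ell=(P(0)/P(\ell h))^{1/2}$ and $B_\ell=(\det\mathcal M(\ell h))^{-1/2}\mathcal M(\ell h)$. The lemma follows from \eqref{scales}--\eqref{M}.
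\end{proof}

\begin{theorem}\label{Tup}
For $\mu$-a.e.\ $E\in\mathcal E_1$, every $\delta>0$, all $n\ge n_0(E,\delta)$ and all $\eps>0$,
\[
\mu(I(E,\eps))\le e^{2\delta q}\max\{\Gamma\eps,1/N\}.
\]
\end{theorem}

\begin{proof}
We may take $\delta$ rational. Let $J=\lfloor e^{\delta q/20}\rfloor$. By Lemma \ref{Ledge} and Borel--Cantelli, a.e.\ $E$ lies outside $B^\pm(q,J)$ for all large $n$. These sets are unchanged by reflection. Fix such an $E$. The claim is trivial if $N<e^{\delta q}$, so we may use Lemma \ref{Lslow}. Note that $N\ge J^{20}$, $R\ge J$ and $R/N\le J^{-10}$.

\emph{Step 1: the trace $\tau=\tr B_0$ satisfies $|\tau|<2-J^{-4}$.} Suppose $\tau\ge2-J^{-4}$, and take $\psi=u$. For $|\ell|\le J$, \eqref{schnol} gives $\|Y_\ell\|\lesssim J$. We have $Y_{\ell+1}+Y_{\ell-1}=(B_\ell+B_{\ell-1}^{-1})Y_\ell$, and $B_0+B_0^{-1}$ is $\tau$ times the identity. Hence
\[
\|Y_{\ell+1}+Y_{\ell-1}-\tau Y_\ell\|\lesssim J^2/N\qquad(|\ell|<J).
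\]
Let $w_\ell$ be the first component of $Y_\ell+Y_{-\ell}$. Then $w_0=2$, $w_{-1}=w_1$ and $|w_\ell|\lesssim J$. As long as $w_\ell\ge0$,
\[
w_{\ell+1}-2w_\ell+w_{\ell-1}\ge-e^{o(q)}J^{-3}.
\]
By induction, $w_\ell\ge2-e^{o(q)}\ell^2J^{-3}\ge3/2$ for $0\le\ell\le J$. Since $|w_\ell-u(\ell q)-u(-\ell q)|\lesssim J^2/N$, we get $E\in B^+(q,J)$, a contradiction. If $\tau\le-2+J^{-4}$, the same argument applied to $(-1)^\ell Y_\ell$ gives $E\in B^-(q,J)$.

\emph{Step 2: all solutions keep their size.} We use Tur\'an determinants, as in the theory of Jacobi matrices of bounded variation \cite{mn}. The quadratic form $\Omega_\ell(Y)=\det(Y,B_\ell Y)$ is invariant under $B_\ell$. Its norm is $\lesssim1$ and its determinant is $1-(\tr B_\ell)^2/4$. Since $|\tr B_\ell-\tau|\lesssim J^{-10}$, Step 1 gives
\[
J^{-4}\|Y\|^2\lesssim|\Omega_\ell(Y)|\lesssim\|Y\|^2,\qquad Y\in\R^2.
\]
For any real solution, therefore,
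\[
|\Omega_{\ell+1}(Y_{\ell+1})-\Omega_\ell(Y_\ell)|=|(\Omega_{\ell+1}-\Omega_\ell)(Y_{\ell+1})|\lesssim\frac{J^4}N|\Omega_\ell(Y_\ell)|.
\]
As $RJ^4/N$ is negligible, $\Omega_\ell(Y_\ell)=(1+o(1))\Omega_0(Y_0)$. Thus
\begin{equation}\label{flat}
J^{-2}\|Y_0\|\lesssim\|Y_\ell\|\lesssim J^2\|Y_0\|,\qquad0\le\ell\le R.
\end{equation}

\emph{Step 3: conclusion.} Apply \eqref{flat} to $u$ and to $K(0,\cdot)$. On $[0,Rq]$ this gives $|u|\lesssim J^2$ and $|K(0,\cdot)|\lesssim J^2\Gamma$. By \eqref{Ku}, $|K(x,y)|\lesssim J^4\Gamma$ there. Let
\[
r=\min\{e^{-\delta q/2}N,\ (J^5\Gamma\eps)^{-1}\}.
\]
If $r\ge1$, Lemma \ref{Lup} applies with $X=\lfloor r\rfloor q$ and, by \eqref{flat}, with $\Theta\gtrsim J^{-4}r$. So $\mu(I(E,\eps))\le J^5/r$ for large $n$. This bound is trivial if $r<1$, and it implies the theorem.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We first take $\varphi=\delta_0$. Fix $E\in\mathcal E_1$ for which \eqref{schnol}, Lemma \ref{Llow} and Theorem \ref{Tup} hold. Write $\Phi=\Phi_{L(E)}$ and $\Psi(T)=-\ln\mu(I(E,e^{-T}))$.

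\emph{Lower bound on $\Psi$.} Only indices with $q_n\le2T/L$ contribute to $\Phi(T)$, and those with $n<n_0$ contribute a bounded amount. So Theorem \ref{Tup} gives $\Psi(T)\ge\Phi(T)-4\delta T/L-O(1)$ for every $\delta>0$.

\emph{Upper bound on $\Psi$.} Fix $0<\eta<1$ and let $T$ be large. We show that $\Psi(T)\le\Phi(T)+C\eta T$, with $C$ independent of $\eta$.

Let $m=\lceil3T/L\rceil$. Some entry $f$ of $A_m(\cdot)$ has $\|f\|_\infty\ge\frac12e^{3T}$ on $\R$, while $|f|\le e^{Cm}$ on a fixed strip. By the three-lines theorem, $|f|\le C\|f\|_\infty$ within distance $1/m$ of $\R$. Thus $|f'|\le Cm\|f\|_\infty$ on $\R$, and $|f|\ge\frac14e^{3T}$ on an arc of length $c/T$.

Take a large constant $C_0$, and choose $n$ with $q<C_0T\le Q$. Any $Q$ consecutive points of an orbit meet every arc of length $3/Q$. So Lemma \ref{Llow} applies with $X=2Q$ and $G=\frac14e^{3T}$. Using its first claim when $Q>e^T$, we obtain
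\begin{equation}\label{crude}
\Psi(T)\le\min\{T,\ln Q\}+2\eta T.
\end{equation}
This suffices if $\ln Q\le\eta T$. It also suffices if $q\le\eta T$, because $\Phi(T)\ge\min\{T,\ln Q\}-Lq$.

In the remaining case put $\delta=\min\{L/8,\eta/(2C_0)\}$. Then $2\delta q\le\eta T<\ln Q$ and $T<q/\eta$. We claim that
\begin{equation}\label{P1}
\Psi(T)\le(\ln N)_++2\eta T.
\end{equation}
If $N>e^T$, this follows from \eqref{crude}. Otherwise apply Theorem \ref{Tfar} with $A=5/\eta$. It allows us to use Lemma \ref{Llow} with $X\le e^{\eta T}\max\{N,1\}\le e^{2T}$ and $G=e^{5T}$, which gives \eqref{P1}.

If $N<e^{\eta T}$, then \eqref{P1} suffices. Otherwise $N\ge e^{\delta q}$. Theorem \ref{Tone}(b) and Lemma \ref{Llow} with $X=2q$ then give
\[
\Psi(T)\le(T-\ln\Gamma)_++2\eta T.
\]
Together with \eqref{P1}, this yields $\Psi(T)\le\Phi(T)+2\eta T$. So \eqref{asymp} holds for $\delta_0$.

\emph{Other vectors.} The measure $\mu_{\delta_1}$ equals $\mu_{\delta_0}$ for the phase $\theta+\alpha$. We check that this change of phase changes $\Phi(T)$ by $O(\ln T)$. For either phase, a nonzero term requires $q\le2T/L$ and $|h|<e^{-Lq/2}$. The minimum in \eqref{zeta} runs over all residues modulo $q$, so $\zeta$ changes by at most $|h|$. Hence $N$ changes by at most a factor of $2$. If $\zeta<1/(8q)$, then by \eqref{sep} the new minimizer is congruent to $k-2$, so $\Gamma$ changes by a bounded factor. Otherwise both values of $\Gamma$ lie between $e^{Lq}/(16q)$ and $e^{Lq}$. This proves \eqref{asymp} for $\delta_1$.

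Let $\nu=\mu_{\delta_0}+\mu_{\delta_1}$. Every $\mu_\varphi$ is absolutely continuous with respect to $\nu$. So $\mu_\varphi(I(E,\eps))/\nu(I(E,\eps))$ has a finite positive limit for $\mu_\varphi$-a.e.\ $E$. This transfers \eqref{asymp} from $\mu_{\delta_0}$ and $\mu_{\delta_1}$ to $\nu$, and then from $\nu$ to $\mu_\varphi$.

\emph{The local dimension.} The $n$th term of $\Phi(T)/T$ tends to zero as $T\to\infty$. It attains its maximum at $T_n=\ln\Gamma_n+(\ln N_n)_+$, and that maximum is the $n$th quotient in \eqref{d}. Since $T_n\to\infty$,
\begin{equation}\label{limsup}
\limsup_{T\to\infty}\Phi_L(T)/T=d(L,\alpha,\theta).
\end{equation}
This completes the proof.\qed

\section{Proof of Theorems \ref{T1} and \ref{T2} and of Corollary \ref{C}}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
The spectrum lies in $\mathcal E_1$, and $L(E)=\ln\lambda$ on it. By Theorem \ref{T3}, $\gamma^+_{\mu_\varphi}=d(\ln\lambda,\alpha,\theta)$ almost everywhere with respect to $\mu_\varphi$.
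\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
The inequality follows from Theorem \ref{T1} and \eqref{BGT}. Write $d=d(\ln\lambda,\alpha,\theta)$. Let $O_m$ be the set of $\varphi\ne0$ such that
\[
\sup_{|I|=\eps}\mu_\varphi(I)<\eps^{d-1/m}\quad\text{for some }0<\eps<1/m,
\]
where $I$ runs over closed intervals. This set is open, because $\sup_I\|\chi_I(H)\varphi\|$ is Lipschitz in $\varphi$.

To see that it is dense, fix $\varphi\neq0$. By \eqref{limsup}, choose $T_j\to\infty$ with $\Phi_L(T_j)/T_j\to d$. Let $\eps_j=e^{-T_j}$ and
\[
F_j=\{E:\mu_\varphi(I(E,\eps_j))\le\eps_j^{d-1/(2m)}\}.
\]
By Theorem \ref{T3}, $\mu_\varphi(\R\setminus F_j)\to0$. So the vectors $\chi_{F_j}(H)\varphi$ converge to $\varphi$. They lie in $O_m$ for large $j$, because an interval of length $\eps_j$ containing a point $E\in F_j$ lies in $I(E,\eps_j)$.

For $\varphi\in O_m$ and the corresponding $\eps$,
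\[
\sum_j\mu_\varphi([j\eps,(j+1)\eps))^s\le\|\varphi\|^2\eps^{(s-1)(d-1/m)}.
\]
Hence every $\varphi\in\bigcap_mO_m$ has $D^+_{\mu_\varphi}(s)\ge d$ for all $s>1$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C}]
The $n$th quotient in \eqref{d} equals
\[
\Big(1-\frac{L-b_n}{\beta_n+a_n-b_n}\Big)_+.
\]
Since $0\le b_n\le a_n\le L/2$, it lies between $(1-L/\beta_n)_+$ and $(\beta_n-L/2)_+/\beta_n$. This proves (1), and settles all cases when $\beta=0$. Assume $\beta>0$.

If $\theta$ is $\alpha$-Diophantine, then $2\theta\notin\Z$ and $\zeta_n\ge cq_n^{-C}$. So $a_n,b_n\to0$, which gives (2). If $\theta$ is completely resonant, then for large $n$ we have $\zeta_n=0$ and $k_n$ is constant. So $a_n=L/2$ and $b_n\to0$, which gives (3).

For (4), fix a subsequence along which $\beta_n\to\beta$. For $m\ge3$, let $U_m$ be the set of $\theta$ such that $\|2\theta+k\alpha\|_{\R/\Z}<e^{-q_n^2}$ for some $n\ge m$ in the subsequence and some integer $k\in[(\frac12-\frac1m)q_n,\frac12q_n]$. This set is open, and it is dense by minimality of the rotation. For such $\theta$ and $n$, with $m$ large, \eqref{sep} shows that $k_n\equiv k\pmod{q_n}$. Thus $a_n=L/2$ and $b_n\ge L/2-L/m$. Hence $d\ge(1-L/(2\beta))_+$ on $\bigcap_mU_m$, and (1) gives equality.
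\end{proof}

\end{document}
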